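\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\def\tr{{\rm Tr}\,}
\def\proof{\noindent{\bf Proof: }}
\def\qed{~~{\bf QED}\medskip}
\def\RE{{\rm RelEnt}}
\def\riem{{\rm Riem}}
\def\geo{{\rm geod}}
\def\dob{{\rm Dob}}
\def\sym{{\rm sym}}
\def\bur{{\rm Bures}}
\def\ub{\bar u}
\def\EX{\langle X\rangle}

\title{Optimal Bounds on the Contraction of Relative Entropy
and Monotone Riemannian Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every operator convex $g$, Lesniewski and Ruskai proved that the
contraction coefficients of a stochastic map satisfy
$1\ge\eta_g^\RE\ge\eta_g^\riem\ge\eta_g^\geo$. They conjectured that the
three are equal and bounded by the Dobrushin coefficient. Both parts are
known to fail for some $g$. We replace the bound $1$ by an explicit function
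of the Dobrushin coefficient which is optimal, up to an absolute factor, for
every $g$ and every value of that coefficient. For the Petz--R\'enyi functions
$w^\alpha$ the bound is linear exactly when $-\frac12\le\alpha\le\frac32$.
For the Bures metric the sharp constant is $\pi/2$. We then show that a
non-symmetric $g$ satisfies $\eta_g^\RE=\eta_g^\riem$ for all maps only in the
known logarithmic and quadratic cases. In the Petz--R\'enyi family this
equality holds exactly for $\alpha=-1,0,1,2$.
\end{abstract}

\tableofcontents

\section{Introduction}

On a commutative system, noise is described by a stochastic matrix $\phi$.
It contracts the relative entropy $\sum_j p_j\,g(q_j/p_j)$, the Fisher metric
and the $\ell_1$ distance. Write $\eta_g^\RE$, $\eta^\riem$ and $\eta^\dob$
for the best contraction factors, the last being Dobrushin's coefficient.
For operator convex $g$ it is known \cite{Cetal,CRS} that
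\begin{equation}\label{classical}
 \eta_g^\RE(\phi)=\eta^\riem(\phi)\le\eta^\dob(\phi).
\end{equation}

On a quantum system the metric depends on $g$, as does its geodesic distance.
Lesniewski and Ruskai \cite[Theorem 4.2]{LR} proved that every completely
positive, trace-preserving $\phi$ satisfies
\begin{equation}\label{LR}
 1\ge\eta_g^\RE(\phi)\ge\eta_g^\riem(\phi)\ge\eta_g^\geo(\phi),
\end{equation}
and conjectured that (\ref{classical}) survives. Hiai and Ruskai \cite{HR}
showed that the last inequality in (\ref{LR}) is always an equality, and that
$\eta^\dob\le(\eta_g^\riem)^{1/2}$. They also found qubit maps for which each
part of (\ref{classical}) fails with suitable $g$. (A separate conjecture of
\cite{LR}, on unital maps, is disproved in \cite{Sa}.) It remains to ask what
is true for a given $g$.

The bound by $\eta^\dob$ is known for the metric
$\tr AP^{-1/2}AP^{-1/2}$ \cite{HKPR,HR}, by an eigenvalue argument from
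\cite{LR}. It is also known for the logarithmic relative entropy, by work of
Hirche and Tomamichel \cite{HT}. Our main result, Theorem \ref{main}, treats
every $g$. It gives an explicit function $K_g$ such that
\[
 \tfrac14\,\delta K_g(\delta)\le
 \sup\{\eta_g^\RE(\phi):\eta^\dob(\phi)\le\delta\}\le C\,\delta K_g(\delta),
 \qquad 0<\delta\le1,
\]
and a corresponding formula for the metric. The constant $C$ depends neither on
$g$ nor on the dimensions.

The equality $\eta_g^\RE=\eta_g^\riem$ is known for the quadratic entropy
\cite{LR}, the symmetrized logarithmic entropy \cite{HR}, and the logarithmic
entropy itself \cite{GR,BGSW}. Iyer, Wu, Belzig and Smith \cite{IWBS} extended
these cases to two infinite families, and observed that equality seems to
require an integral identity between entropy and metric. Theorem \ref{equal}
shows that there are no further cases, except possibly among symmetric $g$
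whose metric function grows at most logarithmically. We do not classify that
remaining class, but we exclude the Hellinger function, which completes the
answer for the Petz--R\'enyi family.

Section 2 fixes notation. Section 3 proves the optimal bound, and Section 4
treats the question of equality.

\section{Relative Entropy and Riemannian Metrics}

\subsection{Definitions}

All algebras are finite dimensional. We write $\langle A,B\rangle=\tr A^*B$,
$\|\cdot\|_p$ for the Schatten norms, $\|\cdot\|$ for the operator norm, and
$L_P,R_P$ for left and right multiplication. A \emph{stochastic map} is
completely positive and trace-preserving, and $\widehat\phi$ is its adjoint.
The output space of a completely positive map $\phi$ is always restricted to
the support of $\phi(I)$. The symbol $\lesssim$ hides an absolute constant.

Let ${\cal G}$ be the set of operator convex functions on $(0,\infty)$ with
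$g(1)=g'(1)=0$ and $g''(1)=2$. This normalization does not affect contraction
coefficients. Each $g\in{\cal G}$ corresponds to a unique probability measure
$\mu$ on $[0,1]$ through \cite{LR,HR}
\[
 g(w)=(w-1)^2c(1,w),\qquad
 c(x,y)=\int\frac{d\mu(u)}{ux+\ub y},\qquad \ub=1-u .
\]
The kernel $c$ decreases in each variable and is homogeneous of degree $-1$.
For $0<x\le1$ put
\[
 k_+(x)=c(x,1),\qquad k_-(x)=c(1,x),\qquad k=\tfrac12(k_++k_-).
\]
These functions lie between $1$ and $1/x$.

\begin{definition}
For $P,Q>0$ and $A=A^*$, the relative entropy and the metric are
\[
 H_g(P,Q)=\langle P-Q,\,c(L_P,R_Q)(P-Q)\rangle,\qquad
 M_P(A)=\langle A,\,c(L_P,R_P)A\rangle .
\]
For a stochastic map $\phi$,
\[
 \eta_g^\RE=\sup\frac{H_g(\phi P,\phi Q)}{H_g(P,Q)},\quad
 \eta_g^\riem=\sup\frac{M_{\phi P}(\phi A)}{M_P(A)},\quad
 \eta^\dob=\sup\frac{\|\phi A\|_1}{\|A\|_1},
\]
where $P\neq Q$ are invertible density matrices and $A\ne0$ is self-adjoint
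and traceless.
\end{definition}

These are the coefficients of \cite{LR}. Both $H_g$ and $M$ add over direct
sums and decrease under stochastic maps.

The function $\tilde g(w)=wg(1/w)$ corresponds to the reflection $\tilde\mu$
of $\mu$ under $u\mapsto\ub$. We call $g$ \emph{symmetric} if $g=\tilde g$.
The function $g^\sym=\frac12(g+\tilde g)$ has the same metric as $g$, and
\cite[Section 4.1]{LR}
\begin{equation}\label{sym}
 \eta_g^\RE\ge\eta_{g^\sym}^\RE\ge\eta_g^\riem .
\end{equation}

\subsection{Examples}

\noindent{\bf Example 1:} The class ${\cal G}_{\log}$ consists of the convex
combinations of $2(w-1-\log w)$ and $2(w\log w-w+1)$. These are the $g$ for
which $\mu$ has an affine density. The class ${\cal G}_{\rm quad}$ consists of
the convex combinations of $(w-1)^2$ and $(w-1)^2/w$. These are the $g$ for
which $\mu$ is carried by $\{0,1\}$. In both classes
\begin{equation}\label{ident}
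 H_g(P,Q)=\int M_{uP+\ub Q}(P-Q)\,d\mu(u),
\end{equation}
by Taylor's formula in the first case and by inspection in the second.

\medskip\noindent{\bf Example 2:} For $-1\le\alpha\le2$ the Petz--R\'enyi
function is
\[
 g_\alpha(w)=\frac{2\,[w^\alpha-1-\alpha(w-1)]}{\alpha(\alpha-1)},
\]
with limits taken at $\alpha=0,1$. One has $\tilde g_\alpha=g_{1-\alpha}$.
For $\alpha\ge\frac12$ the function $k_-$ is bounded, and $k_+(x)$ is of order
$1$, $\log(e/x)$ or $x^{1-\alpha}$ according as $\alpha<1$, $\alpha=1$ or
$\alpha>1$.

\medskip\noindent{\bf Example 3:} The point mass at $u=\frac12$ gives the
Bures metric,
\begin{equation}\label{bures}
 M_P^\bur(A)=\sup_{X=X^*}\frac{(\tr XA)^2}{\tr PX^2}.
\end{equation}

\section{Contraction Under Stochastic Maps}

\subsection{Bounds on contraction coefficients}

For $0<\delta\le1$ define
\[
 K_g(\delta)=\max_\pm\ \sup_{\delta\le\theta\le1}\ \sup_{0<x\le1}\
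 \frac{\theta\,k_\pm(\theta^2x)}{k_\pm(x)} .
\]
Since $xk_\pm(x)$ increases, $1\le K_g(\delta)\le1/\delta$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $g\in{\cal G}$ and
$0<\delta\le1$,
\begin{align*}
 \tfrac14\,\delta K_g(\delta)&\le\sup_\phi\eta_g^\RE(\phi)
   \le C\,\delta K_g(\delta),\\
 \tfrac14\,\delta K_{g^\sym}(\delta)&\le\sup_\phi\eta_g^\riem(\phi)
   \le C\,\delta K_{g^\sym}(\delta).
\end{align*}
The suprema are over all stochastic maps, in all dimensions, with
$\eta^\dob(\phi)\le\delta$.
\end{theorem}

Thus $\eta_g^\RE$ is bounded by a multiple of $\eta^\dob$ if and only if
\[
 \sup_{0<x\le y\le1}\frac{\sqrt x\,k_\pm(x)}{\sqrt y\,k_\pm(y)}<\infty
 \qquad\text{for both signs}.
\]
The same criterion with $k$ decides the question for
$\eta_g^\riem=\eta_g^\geo$.

By Example 2, for $g_\alpha$ with $\frac12\le\alpha\le2$ both suprema are of
exact order $\delta^{\min(1,\,4-2\alpha)}$. Hence the bound is linear precisely
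for $-\frac12\le\alpha\le\frac32$. In this range the inequality
$\eta^\dob\le(\eta_g^\riem)^{1/2}$ of \cite{HR} gives a dimension-free converse
to (\ref{LR}):
\[
 \eta_{g_\alpha}^\RE\le C_\alpha\,(\eta_{g_\alpha}^\riem)^{1/2}.
\]

The upper bounds will follow by interpolation. Interpolation needs one linear
map which agrees with $\phi$ on traceless matrices and is small on all
matrices. We take $B\mapsto\phi(B)-(\tr B)\,\omega$, where $\omega$ must be
close to $\phi P$ in trace norm and be controlled by $\phi P$ on the left and
by $\phi Q$ on the right.

\subsection{Basic estimates}

The following result supplies $\omega$. It is in the spirit of Cuculescu's
projections \cite{Cu}. What matters is that the loss is linear in
$\|P-Q\|_1$.

\begin{theorem}\label{proj}
If $P>0$ and $Q\ge0$, there is an orthogonal projection $E$ with
$EQE\le8P$ and $\|EQ-P\|_1\le5\|P-Q\|_1$.
\end{theorem}

\proof Let $A=P-Q$. For $j\in{\bf Z}$ let $E_j$ be the spectral projection of
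$P$ for $[2^j,2^{j+1})$. Let $F_j$ project onto the intersection of the range
of $E_j$ with the spectral subspace $\{|A|\le2^j\}$. Put $E=\sum F_j$ and
$D=\sum2^jE_j$. Then $E$ commutes with $D$, and $D\le P\le2D$.

The rank of $E_j-F_j$ is at most the number $n_j$ of eigenvalues of $|A|$
exceeding $2^j$. Therefore
\[
 \|(I-E)P\|_1\le\sum_j2^{j+1}n_j\le4\|A\|_1 .
\]
As $EQ-P=-EA-(I-E)P$, the trace norm bound follows. Next,
$\|F_iAF_j\|\le2^{\min(i,j)}$. Summing over block diagonals gives
\[
 \|D^{-1/2}EAED^{-1/2}\|\le\sum_{d\in{\bf Z}}2^{-|d|/2}<6 .
\]
Hence $EQE=EPE-EAE\le2D+6D\le8P$. \qed

Fix invertible density matrices $P,Q$ and a stochastic map $\phi$ with
$\eta^\dob(\phi)\le\delta$. A prime denotes the image under $\phi$. Apply
Theorem \ref{proj} to $P',Q'$ and set $\omega=EQ'$. Then
\[
 \omega=P'^{1/2}X_0Q'^{1/2},\qquad\|X_0\|\le\sqrt8,\qquad
 \|\omega-P'\|_1\le10\delta .
\]
Define $TB=\phi(B)-(\tr B)\,\omega$. Every density matrix $\rho$ has
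$\|T\rho\|_1\le12\delta$. Splitting real and imaginary parts into positive and
negative parts, we get
\begin{equation}\label{L1}
 \|TB\|_1\le24\,\delta\,\|B\|_1\qquad\text{for all }B .
\end{equation}

Let $p_i,q_j$ be the eigenvalues of $P,Q$. Let $B_{ij}$ be the matrix element
of $B$ between the $i$th eigenvector of $P$ and the $j$th eigenvector of $Q$.
For a weight $w=w(s)\ge0$ on ${\bf R}$ put
\[
 N_w(B)=\sum_{i,j}w(s_{ij})\frac{|B_{ij}|^2}{\sqrt{p_iq_j}},\qquad
 s_{ij}=\tfrac12\log\frac{p_i}{q_j},
\]
and define $N'_w$ in the same way from $P',Q'$. The weights $e^{-s}$, $1$ and
$e^s$ give $\|P^{-1/2}B\|_2^2$, $\|P^{-1/4}BQ^{-1/4}\|_2^2$ and
$\|BQ^{-1/2}\|_2^2$.

\begin{theorem}\label{endpoints}
For every matrix $B$ and either choice of sign,
\begin{align}
 N'_1(TB)&\lesssim\delta\,N_1(B),\label{e1}\\
 N'_{e^{\pm s}}(TB)&\lesssim N_{e^{\pm s}}(B),\label{e2}\\
 N'_{\min(1,e^{\pm s})}(TB)&\lesssim\delta\,N_{e^{\pm s}}(B).\label{e3}
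\end{align}
\end{theorem}

\proof For $\sigma,\rho\ge0$, the block matrix
$\left(\begin{smallmatrix}\sigma&B\\B^*&\rho\end{smallmatrix}\right)$ is
positive if and only if $B=\sigma^{1/2}X\rho^{1/2}$ with $\|X\|\le1$. So for
such $B$,
\begin{equation}\label{fact}
 \phi(B)=\sigma'^{1/2}Y\rho'^{1/2}\quad\text{with }\|Y\|\le1 .
\end{equation}

For (\ref{e1}) we adapt the eigenvalue argument of \cite{LR,HR}. Let
$\Gamma X=P^{1/2}XQ^{1/2}$ and $\Gamma'X=P'^{1/2}XQ'^{1/2}$. By (\ref{fact})
and $|\tr\Gamma X|\le\|X\|$, we have $\|\Gamma'^{-1}T\Gamma X\|\le4\|X\|$.
By (\ref{L1}) and duality, $\|\widehat TY\|\le24\delta\|Y\|$. Hence
$\widehat T\Gamma'^{-1}T\Gamma$ has spectral radius at most $96\delta$.
It is similar to the positive operator
$\Gamma^{1/2}\widehat T\Gamma'^{-1}T\Gamma^{1/2}$, and this gives (\ref{e1}).

We prove the other two bounds for $e^{-s}$. The case $e^s$ follows by
exchanging left with right and $P$ with $Q$. Let $B=P^{1/2}W$ with
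$\|W\|_2=1$, so that $\|B\|_1\le1$. Put $\rho=W^*W$ and
$\tau=\frac12(\rho'+Q')$. By (\ref{fact}) and the polar decomposition of $W$,
\[
 TB=P'^{1/2}Z,\qquad Z=Y\rho'^{1/2}-(\tr B)X_0Q'^{1/2},\qquad\|Y\|\le1 .
\]
Then $Z^*Z\le18\tau$, so $\|Z\|_2^2\le18$, which is (\ref{e2}). Moreover
$Z=X_1\tau^{1/2}$ with $\|X_1\|^2\le18$. Write
$TB=P'^{1/4}Z_1Q'^{1/4}+P'^{1/2}Z_2$, where
\[
 Z_1=P'^{1/4}X_1\tau^{1/4},\qquad
 Z_2=X_1\tau^{1/4}(\tau^{1/4}-Q'^{1/4}).
\]
By (\ref{L1}), $\|Z_1\|_2^2=\tr X_1^*TB\lesssim\delta$. For positive numbers,
$t^{1/4}|t^{1/4}-q^{1/4}|\le|t^{1/2}-q^{1/2}|$. Expanding in the eigenbases of
$\tau$ and $Q'$, and then using the Powers--St{\o}rmer inequality \cite{PS},
we obtain
\[
 \|Z_2\|_2^2\le18\|\tau^{1/2}-Q'^{1/2}\|_2^2\le18\|\tau-Q'\|_1\le18\delta .
\]
Since $N'_{\min(1,e^{-s})}(TB)\le2\|Z_1\|_2^2+2\|Z_2\|_2^2$, this proves
(\ref{e3}). \qed

\subsection{Proof of the upper bounds}

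We now combine these estimates by splitting the weight into simple pieces, as
in the theory of interpolation functions \cite{Pe}. Let $h(s)=c(e^s,e^{-s})$,
so that $N_h(B)=\langle B,c(L_P,R_Q)B\rangle$. Write $K=K_g(\delta)$ and
$\ell=\log(1/\delta)$. We have $h(0)=1$ and $h(s)\ge e^{-|s|}$. The definition
of $K$ says that for $0\le t\le\ell$,
\begin{equation}\label{Kh}
 h(s-t)\le Kh(s)\quad(s\le0),\qquad h(s+t)\le Kh(s)\quad(s\ge0).
\end{equation}

If $\mu$ has an atom at $0$ or $1$, one of the functions $xk_\pm(x)$ has a
positive limit at $0$. Then $K=1/\delta$, and the upper bounds follow from
(\ref{LR}). So assume there is no such atom. We shall show that
\begin{equation}\label{goal}
 N'_h(TB)\lesssim\delta K\,N_h(B)\qquad\text{for all }B .
\end{equation}
Taking $B=P-Q$ then bounds $\eta_g^\RE$. Taking $P=Q$, $B$ traceless, and
$g^\sym$ in place of $g$ bounds $\eta_g^\riem$.

\medskip\noindent\emph{Step 1: intervals.} Put
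$w_{a,b}(s)=\exp(-{\rm dist}(s,[a,b]))$. For $a\le b\le0$ let
$b^*=\min(b+\ell,0)$. We claim that
\begin{equation}\label{plateau}
 N'_{w_{a,b}}(TB)\lesssim\delta\,N_{w_{a,b^*}}(B).
\end{equation}
Split $B$ into the three parts on which $s_{ij}<a$, $a\le s_{ij}\le b^*$ and
$s_{ij}>b^*$. It suffices to treat each part separately.
\begin{itemize}
\item For the first, use $w_{a,b}\le e^{-a}\min(1,e^s)$ and (\ref{e3}).
\item For the second, use $w_{a,b}\le1$ and (\ref{e1}).
\item For the third, if $b^*=b+\ell$, use
$w_{a,b}\le e^{b-s}=\delta e^{b^*-s}$ and (\ref{e2}). If $b^*=0$, use
$w_{a,b}\le\min(1,e^{-s})$ and (\ref{e3}).
\end{itemize}

\noindent\emph{Step 2: summation.} We have
$ue^s+\ub e^{-s}=2\sqrt{u\ub}\,\cosh(s-t_u)$ with $t_u=\frac12\log(\ub/u)$.
Rounding $t_u$ to an integer shows that $h$ is comparable, with absolute
constants, to $\sum_{j\in{\bf Z}}m_je^{-|s-j|}$ for some $m_j\ge0$. By symmetry
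and monotone convergence, it suffices to prove (\ref{goal}) with the weight on
the left replaced by $\sum_{-n\le j\le0}m_je^{-|s-j|}$, uniformly in $n$.

For $\lambda>0$ let $J_\lambda=\{j\in[-n,0]:m_j>\lambda\}$. Cut $J_\lambda$
into clusters at every gap longer than $\ell$, and write $a,b$ for the least
and greatest elements of a cluster. Then
\[
 \sum_{-n\le j\le0}m_je^{-|s-j|}
 =\int_0^\infty\sum_{j\in J_\lambda}e^{-|s-j|}\,d\lambda
 \le4\int_0^\infty\sum_{\rm clusters}w_{a,b}(s)\,d\lambda .
\]
By (\ref{plateau}), it remains to show that
\[
 U(s)=\int_0^\infty\sum_{\rm clusters}w_{a,b^*}(s)\,d\lambda\lesssim Kh(s).
\]
Let $s\le0$. The intervals $[a,b+\ell]$ are disjoint, and $s$ lies in one of
them only if $J_\lambda$ meets $[s-\ell,s]$. Every other cluster contributes
$e^{-|s-a|}$ or $e^{-|s-\ell-b|}$. Integrating over $\lambda$ and using
$m_j\lesssim h(j)$ and (\ref{Kh}), we get
\[
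 U(s)\le\max_{s-\ell\le j\le s}m_j
 +\sum_jm_j\left(e^{-|s-j|}+e^{-|s-\ell-j|}\right)\lesssim Kh(s).
\]
For $s>0$ we have $U(s)=e^{-s}U(0)\lesssim Ke^{-s}\le Kh(s)$. \qed

\subsection{Examples}

Replacing $\phi(X)$ by $\epsilon\phi(X)\oplus(1-\epsilon)\tr X$ multiplies all
three coefficients by $\epsilon$. With $\epsilon=\delta/\theta$, the next two
examples therefore give the lower bounds in Theorem \ref{main} and complete
its proof.

Let $\rho_1,\rho_2$ be pure qubit states with $(\rho_1-\rho_2)^2=\theta^2I$,
and let $\phi(X)=X_{11}\rho_1+X_{22}\rho_2$. Then $\eta^\dob=\theta$. For
$0<x<1$ take $P={\rm diag}(\frac x2,1-\frac x2)$ and $Q=\frac12I$, and put
$a=\frac12(1-x)$. Then $H_g(P,Q)\le4a^2k_+(x)$. The smaller eigenvalue of $P'$
is at most $2\det P'\le\theta^2x$, while $Q'\le I$ and
$(P'-Q')^2=a^2\theta^2I$. Keeping only the terms that belong to this eigenvalue
gives $H_g(P',Q')\ge a^2\theta^2k_+(\theta^2x)$. Exchanging $P$ and $Q$ gives
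the same estimates with $k_-$. Hence
\[
 \eta_g^\RE(\phi)\ge\frac{\theta^2k_\pm(\theta^2x)}{4k_\pm(x)} .
\]

For the metric, take the amplitude damping map
\[
 \phi(X)=\begin{pmatrix}X_{11}+(1-\theta^2)X_{22}&\theta X_{12}\\
 \theta X_{21}&\theta^2X_{22}\end{pmatrix},
\]
for which $\eta^\dob=\theta$. With $P\propto{\rm diag}(1,x)$ and $A$ the Pauli
matrix $\sigma_1$, monotonicity of $c$ gives
$\eta_g^\riem(\phi)\ge\theta^2k(\theta^2x)/(2k(x))$.

For the Bures metric the supremum can be found exactly.

\begin{theorem}\label{thm:bures}
$\sup\{\eta_\bur^\riem(\phi):\eta^\dob(\phi)\le\delta\}=\min(1,\pi\delta/2)$.
\end{theorem}

\proof Let $X=\sum x_jE_j$ be a spectral decomposition on the output. Put
$Y=\widehat\phi(X)-(\tr P'X)I$ and $v=\tr PY^2$. For traceless $A$,
(\ref{bures}) gives $(\tr XA')^2\le vM_P^\bur(A)$. So the upper bound follows
once we show that $v\le\frac\pi2\delta\,\tr P'X^2$. We may assume $v>0$.

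Let $\psi$ purify $P$. Then $\chi=v^{-1/2}(Y\otimes I)\psi$ is a unit vector
orthogonal to $\psi$. With $F_j=\widehat\phi(E_j)\otimes I$ put
\[
 a_j=\langle\psi,F_j\psi\rangle,\qquad
 b_j={\rm Re}\,\langle\chi,F_j\psi\rangle,\qquad
 d_j=\tfrac12\left(\langle\chi,F_j\chi\rangle-a_j\right),
\]
and $r_j=(b_j^2+d_j^2)^{1/2}$. Positivity of $F_j$ gives $r_j\le a_j+d_j$,
and so $b_j^2\le a_j(r_j+d_j)$. Since $\sqrt v=\sum x_jb_j$ and $\sum d_j=0$,
the Schwarz inequality yields $v\le(\tr P'X^2)\sum r_j$.

Now $b_j\cos t+d_j\sin t=\tr F_jZ_t$, where
\[
 2Z_t=(\chi\psi^*+\psi\chi^*)\cos t+(\chi\chi^*-\psi\psi^*)\sin t .
\]
The matrix $Z_t$ is traceless with $\|Z_t\|_1=1$, so its partial trace is
traceless with trace norm at most $1$. Hence
$\sum_j|b_j\cos t+d_j\sin t|\le\delta$. Averaging over $t$ gives
$\frac2\pi\sum r_j\le\delta$.

For the lower bound let $n\ge3$ be odd, and measure a qubit with the effects
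$\frac1n(I+\sigma_3\cos t_j+\sigma_1\sin t_j)$, $t_j=2\pi j/n$. (I believe the
case $n=3$ appears in \cite{HR}.) With $A=\sigma_1$ and
$P\to\frac12(I+\sigma_3)$, the ratio of the metrics tends to
$\frac1n\sum(1-\cos t_j)=1$. On the other hand
$\eta^\dob=\max_t\frac1n\sum|\cos(t_j-t)|$ tends to $2/\pi$ as $n\to\infty$.
Rescaling by $\epsilon$ as above finishes the proof. \qed

\section{Equality of Contraction Coefficients}

\subsection{Local functions}

\begin{definition}
A function $g\in{\cal G}$ is \emph{local} if
$\eta_g^\RE(\phi)=\eta_g^\riem(\phi)$ for every stochastic map $\phi$.
\end{definition}

By (\ref{ident}), the members of ${\cal G}_{\log}\cup{\cal G}_{\rm quad}$ are
local. These are the known cases. By (\ref{sym}), if $g$ is local then so is
$g^\sym$.

\begin{theorem}\label{equal}
\begin{itemize}
\item[a)] If $g$ is local, then either $g\in{\cal G}_{\rm quad}$ or
$k(x)=O(\log(1/x))$ as $x\to0$.
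\item[b)] A non-symmetric $g$ is local if and only if
$g\in{\cal G}_{\log}\cup{\cal G}_{\rm quad}$.
\item[c)] The function $g_\alpha$ is local if and only if
$\alpha\in\{-1,0,1,2\}$.
\end{itemize}
\end{theorem}

We first remove the condition that the map preserve the trace. We then turn
locality into an inequality which no longer involves a supremum.

\begin{theorem}\label{cp}
Let $g$ be local and let $\Lambda$ be completely positive. Suppose that
$M_{\Lambda R}(\Lambda A)\le\beta M_R(A)$ for all invertible density matrices
$R$ and all traceless $A=A^*$. Then
$H_g(\Lambda P,\Lambda Q)\le\beta H_g(P,Q)$ for all invertible density
matrices $P,Q$.
\end{theorem}

\proof For small $\epsilon>0$ the map
$\phi(X)=\epsilon\Lambda X\oplus(\tr X-\epsilon\,\tr\Lambda X)$ is stochastic.
Its last block contributes $O(\epsilon^2)\|A\|_2^2$ to the metric, uniformly in
$R$, and $\|A\|_2^2\le M_R(A)$. Thus
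$\eta_g^\RE(\phi)=\eta_g^\riem(\phi)\le\epsilon\beta+O(\epsilon^2)$. Since
$H_g(\phi P,\phi Q)\ge\epsilon H_g(\Lambda P,\Lambda Q)$, the result follows as
$\epsilon\to0$. \qed

\begin{theorem}\label{binary}
Let $g$ be local, and let $\omega_1,\omega_2\ge0$ have invertible sum. Put
$B=\omega_1-\omega_2$ and $\rho_t=t\omega_1+(1-t)\omega_2$. For $a,b\in(0,1)$
let $r_1=1/c(a,b)$ and $r_2=1/c(1-a,1-b)$. Then
\begin{equation}\label{star}
 \langle B,c(L_{\rho_a},R_{\rho_b})B\rangle\le M_{r_1\omega_1+r_2\omega_2}(B),
\end{equation}
with equality when $a=b$.
\end{theorem}

\proof The case $a=b$ is immediate, so let $a\ne b$. Put
$f(t)=t(1-t)M_{\rho_t}(B)$. For each $u$, diagonalize the two positive
operators $uL_{\omega_i}+\ub R_{\omega_i}$ simultaneously by a congruence.
This exhibits $f$ as a positive mixture of functions
$t(1-t)/(ty+(1-t)z)$ with $y,z\ge0$, so $f$ is concave.

Let $(1-t)\beta_1+t\beta_2$ be the tangent to $f$ at $t_0=r_1/(r_1+r_2)$. Put
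$\beta=\max(\beta_1,\beta_2)$ and, for $2\times2$ matrices $X$,
\[
 \Lambda X=(X_{11}\omega_1+X_{22}\omega_2)\oplus(\beta-\beta_1)X_{11}
 \oplus(\beta-\beta_2)X_{22}.
\]
If $R_{11}=t$, then
\[
 M_{\Lambda R}(\Lambda A)
 =\frac{A_{11}^2}{t(1-t)}\,[f(t)+\beta-(1-t)\beta_1-t\beta_2]
 \le\frac{\beta A_{11}^2}{t(1-t)}\le\beta M_R(A).
\]
Apply Theorem \ref{cp} to ${\rm diag}(a,1-a)$ and ${\rm diag}(b,1-b)$, and
divide by $(a-b)^2$. The left side of (\ref{star}) is then at most
\[
 \frac{\beta_1}{r_1}+\frac{\beta_2}{r_2}=\frac{r_1+r_2}{r_1r_2}f(t_0)
 =M_{r_1\omega_1+r_2\omega_2}(B).\qed
\]

\subsection{Growth and symmetry}

\noindent{\bf Proof of Theorem \ref{equal}(a):} We may replace $g$ by
$g^\sym$. Let $\omega=e_1e_1^*$ and $\rho=\xi\xi^*$, where
$\xi=(\epsilon,\sqrt x)$ and $0<x\le\frac12$. For $0<p,q\le1$ put
\[
 F(p,q)=\langle\rho,\,c(L_{\omega+p\rho},R_{\omega+q\rho})\rho\rangle .
\]
In (\ref{star}) take $\omega_1=\rho/\tau$, $\omega_2=\omega$, $a=\tau p$ and
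$b=\tau$. Multiplying by $\tau^2$ and letting $\tau\to0$ gives
\begin{equation}\label{poisson}
 F(p,1)\le F(t,t),\qquad t=1/k(p).
\end{equation}

Up to errors $O(\epsilon^4)$, the eigenvalues of $\omega+p\rho$ are
$1+p\epsilon^2/(1-px)$ and $px\,[1-p\epsilon^2/(1-px)]$. The squared overlaps
of the eigenvectors with $\xi$ are $\epsilon^2/(1-px)^2$ and
$x+\epsilon^2-\epsilon^2/(1-px)^2$. As $xk(x)$ is bounded, it follows that
\[
 F(p,q)=x\,c(p,q)+\epsilon^2x\,[k(px)+k(qx)+\Theta]+O(\epsilon^4),
\]
where $\Theta=\Theta(p,q,x)$ is bounded in $x$ for fixed $p,q$. Since
$c(p,1)=c(t,t)$, the leading terms in (\ref{poisson}) cancel. Therefore
\begin{equation}\label{growth}
 k(px)+k(x)\le2k(tx)+C_p\qquad(0<x\le\tfrac12).
\end{equation}

Suppose that $\mu(\{0,1\})>0$, so that $xk(x)$ has a positive limit at $0$.
Then (\ref{growth}) gives $1+1/p\le2k(p)$. For $p<1$ and $0<u<1$, however,
\[
 (up+\ub)^{-1}+(u+\ub p)^{-1}<1+1/p .
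\]
So $\mu$ is carried by $\{0,1\}$, that is, $g\in{\cal G}_{\rm quad}$.

Otherwise $p/t=pk(p)\to0$ as $p\to0$. Choosing $p/t\le1/16$ in (\ref{growth})
gives $k(y/16)\le2k(y)+{\rm const}$ for small $y$, and hence
$k(y)=O(y^{-1/4})$. We can therefore fix $p=e^{-a}<1$ such that $t=e^{-b}$
with $0\le b\le a/3$. The increasing function $f(s)=k(e^{-s})$ satisfies
\[
 f(s+a)-f(s+b)\le f(s+b)-f(s)+C_p\qquad(s\ge1).
\]
Integrating over $1\le s\le S$ gives
\[
 (a-2b)f(S+b)\le\int_{S+b}^{S+a}f-\int_S^{S+b}f=O(S).
\]
This is the asserted growth. \qed

\noindent{\bf Proof of Theorem \ref{equal}(b):} Let $g$ be local, and put
$m=\int u\,d\mu$. Let $R>0$ and let $B=B^*$ be small. In (\ref{star}) take
$\omega_{1,2}=R\pm\frac12B$ and $b=\frac12$. Equality holds at $a=\frac12$, so
the derivatives in $a$ of the two sides agree there.

Put $X_u=(uL_R+\ub R_R)^{-1}B$, so that $X_u^*=X_{\ub}$, and let
\[
 n_1=\int u\,\tr X_u^*BX_u\,d\mu,\qquad
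 n_2=\int u\,\tr X_u^*BX_u\,d\tilde\mu .
\]
The derivative of the left side is $-n_1$. Since $r_1'=m=-r_2'$ at
$a=\frac12$, that of the right side is $-m(n_1+n_2)$. Hence the signed measure
$\nu=(1-m)\mu-m\tilde\mu$ satisfies
\[
 \int u\,\tr X_u^*BX_u\,d\nu(u)=0 .
\]
By homogeneity this holds for every self-adjoint $B$.

Take $R={\rm diag}(1,1-z)$ and
$B=\left(\begin{smallmatrix}1&y\\y&0\end{smallmatrix}\right)$ with $y$ real.
The coefficient of $y^2$ gives
\[
 \int u\left[\frac2{1-uz}+\frac1{(1-\ub z)^2}\right]d\nu=0 .
\]
Expanding in $z$,
\begin{equation}\label{moments}
 \int\left[2u^{j+1}+(j+1)\,u\,\ub^{\,j}\right]d\nu=0,\qquad j=0,1,2,\dots
\end{equation}
The integrand has degree exactly $j+1$ unless $j=1$. So all moments of $\nu$,
and hence $\nu$ itself, are determined by $\int d\nu$ and $\int u^2d\nu$.

The point mass $\delta_0$ solves (\ref{moments}). So does $(3u-2)\,du$, because
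\[
 \frac6{j+3}-\frac4{j+2}+\frac6{(j+2)(j+3)}-\frac2{j+2}=0 .
\]
These two solutions are independent, and therefore
$\nu=c_1\delta_0+c_2(3u-2)\,du$.

If $m=\frac12$, then $\nu+\tilde\nu=0$. This forces $c_1=c_2=0$, so $g$ is
symmetric. If $m\ne\frac12$, the identity $(1-2m)\mu=(1-m)\nu+m\tilde\nu$ shows
that $\mu$ is the sum of an affine density and atoms at $0$ and $1$. An atom
makes $k(x)$ of order $1/x$, so part (a) then gives $g\in{\cal G}_{\rm quad}$.
If there is no atom, $g\in{\cal G}_{\log}$. \qed

\subsection{The Hellinger function}

Part (b) settles Theorem \ref{equal}(c) except at $\alpha=\frac12$. In that
case
\[
 H(P,Q)=4\|\sqrt P-\sqrt Q\|_2^2,\qquad
 M_R(A)=4\|Z\|_2^2\quad\text{where }\sqrt R\,Z+Z\sqrt R=A .
\]
To show that this function is not local, we construct a map for which the two
coefficients agree, and then add a small term which raises only the entropy
coefficient to first order.

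We work on a qubit, with $R=\frac12(I+r\cdot\sigma)$ and
$A=\frac12a\cdot\sigma$. Splitting $a$ into components parallel and
perpendicular to $r$,
\begin{equation}\label{bloch}
 M_R(A)=\frac{a_\parallel^2}{1-|r|^2}+\frac{2a_\perp^2}{1+\sqrt{1-|r|^2}},
 \qquad M_R^\bur(A)=\frac{a_\parallel^2}{1-|r|^2}+a_\perp^2 .
\end{equation}
Let $\gamma=1/100$, $\kappa=\sqrt{1-\gamma^2}$, $n_\pm=(\pm\kappa,0,\gamma)$
and $E_\pm=\frac12(I+n_\pm\cdot\sigma)$. Put
\[
 p_\pm=\tr RE_\pm,\qquad F(R,A)=\sum_\pm\frac{(\tr AE_\pm)^2}{p_\pm},
 \qquad R_0=\tfrac14(I-\gamma\sigma_3)^2 .
\]

\begin{theorem}\label{wy}
We have $F(R,A)\le M_R(A)$. Suppose that $(R,A)\to(R_\infty,A_\infty)$ along a
sequence on which $M_R(A)=1$ and $F(R,A)\to1$. Then either $A_\infty=0$, or
$R_\infty\propto R_0$ and $A_\infty\propto\sigma_1$.
\end{theorem}

\proof Put $x_\pm=\tr AE_\pm/p_\pm$, $X=x_+E_++x_-E_-$ and $\EX=\tr RX$.
Write $S=\sqrt R$ and $J(X)=\frac14\|[S,X]\|_2^2$, and let $\{\cdot,\cdot\}$ be
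the anticommutator. Then
\[
 F=\sum x_\pm^2p_\pm=\tr AX=\tr Z\{S,X-\EX\}.
\]
Also $\frac14\|\{S,X-\EX\}\|_2^2=\tr RX^2-\EX^2-J(X)$ and
$\{E_+,E_-\}=\gamma^2I+\gamma\sigma_3$. The Schwarz inequality therefore gives
\begin{equation}\label{FD}
 F^2\le M\,(F-D),\qquad D=\EX^2+J(X)-x_+x_-\,\gamma(\gamma+r_3).
\end{equation}

We regard $D$ as a continuous function of $(x_+,x_-)\ne0$ and of $r$ in the
closed unit ball. We show that $D\ge0$, and find its zeros with $p_\pm>0$.
Write $S=(I+s\cdot\sigma)/\sqrt{2n}$, where $n=1+|s|^2$, so that $r=2s/n$.
Put $d=x_+-x_-$ and $e=x_++x_-$. Then
$4nJ(X)=|s\times(\kappa d,0,\gamma e)|^2$, and expansion gives
\begin{equation}\label{sos}
 4n\,(D-\EX^2)=(d^2-e^2)(\gamma+s_3)^2+(\gamma ds_1-\kappa es_3)^2+d^2s_2^2 .
\end{equation}
There are three cases.

If $x_+x_-=0$, then $D\ge\EX^2$, which is positive when $p_\pm>0$.

If $x_+x_-<0$, then $d^2>e^2$ and $D\ge0$ by (\ref{sos}). At a zero we have
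$s_3=-\gamma$, $s_2=0$, $ds_1=-\kappa e$ and
$0=2n\EX=e(s_1^2-\kappa^2)$. Since $|s_1|=\kappa|e/d|<\kappa$, this forces
$e=s_1=0$, and so $R\propto R_0$.

If $x_+x_->0$, we may assume by symmetry that $x_\pm>0$ and $p_-\ge p_+$.
Then $p_-\ge\frac14$, so $x_-\le4\EX$. Moreover
\[
 \gamma+r_3=2\gamma p_++\kappa(\kappa r_3-\gamma r_1),\qquad
 |\kappa r_3-\gamma r_1|\le|r\times n_+|\le4\sqrt{J(E_+)} .
\]
As $\sqrt J$ is a seminorm and $J(E_-)\le\frac14$, we have
$x_+\sqrt{J(E_+)}\le\sqrt{J(X)}+\frac12x_-$. Hence
\[
 x_+x_-(\gamma+r_3)\le4\EX\left(9\EX+4\sqrt{J(X)}\right)\le44\EX^2+8J(X),
\]
and $D\ge\frac12\EX^2>0$.

Thus $F\le M$. Now consider a sequence as in the statement. If both $p_\pm$
have positive limits, then $D\to0$ by (\ref{FD}). Hence $R_\infty\propto R_0$
and $e=0$ in the limit, which means $a_3=0$. At this base point $F$ does not
depend on $a_2$, while $M$ increases strictly with $|a_2|$. So $F=M$ forces
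$a_2=0$.

Suppose instead that $p_+\to0$; the case $p_-\to0$ is the same. Then
$r\to-n_+$, and $a_\parallel\to0$ by (\ref{bloch}). By (\ref{bures}) and
(\ref{bloch}), the first term of $F$ is at most
$M_R^\bur(A)\to1-|a_\infty|^2$. The second term tends to
$\gamma^2a_{\infty,3}^2/\kappa^2$. As $\gamma<\kappa$, the limit $F\to1$ forces
$a_\infty=0$. \qed

\noindent{\bf Proof of Theorem \ref{equal}(c):} Let $P=I-E_-=pp^*$ and
$Q=I-E_+=qq^*$, with real unit vectors chosen so that
$\langle p,q\rangle=\gamma$. Then $A_0=P-Q=\kappa\sigma_1$ and
\[
 R_0=\tfrac14(P+Q)^2=\tfrac14\left[P+Q+\gamma(pq^*+qp^*)\right],\qquad
 H(P,Q)=M_{R_0}(A_0)=8\kappa^2 .
\]
Define $V$ by $Vp=e_1$ and $Vq=\epsilon v$, where $v$ is a real unit vector
with $v_1=\gamma/2$. Directly,
\[
 H(VPV^*,VQV^*)=4-2\gamma^2\epsilon+4\epsilon^2 .
\]
The matrix $VR_0V^*$ has one eigenvalue
$\frac14(1+\gamma^2\epsilon)+O(\epsilon^2)$, with eigenvector
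$e_1+O(\epsilon)$, and one of exact order $\epsilon^2$. In its eigenbasis
$VA_0V^*$ has diagonal entries $1+O(\epsilon^2)$ and $O(\epsilon^2)$, and
off-diagonal entries $O(\epsilon)$. Hence
\[
 M_{VR_0V^*}(VA_0V^*)=4-4\gamma^2\epsilon+O(\epsilon^2).
\]
Fix $\epsilon>0$ so small that this is less than $H(VPV^*,VQV^*)$. By
continuity the inequality persists for $\Psi X=VXV^*+\zeta(\tr X)I$ with a
small $\zeta>0$. So there is a $\beta>0$ with
\[
 \frac{M_{\Psi R_0}(\Psi A_0)}{M_{R_0}(A_0)}<\beta
 <\frac{H(\Psi P,\Psi Q)}{H(P,Q)} .
\]

For $\lambda>0$ let $\Lambda X=\tr XE_+\oplus\tr XE_-\oplus\lambda\Psi X$.
Each of the first two blocks contributes $4\kappa^2$ to
$H(\Lambda P,\Lambda Q)$. Therefore
\[
 H(\Lambda P,\Lambda Q)>(1+\lambda\beta)H(P,Q),
\]
and the same holds for nearby invertible density matrices.

If $g_{1/2}$ were local, Theorem \ref{cp} would give, for each $\lambda$, a
pair $(R,A)$ with $M_R(A)=1$ and
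\[
 F(R,A)+\lambda G(R,A)>1+\lambda\beta,\qquad G(R,A)=M_{\Psi R}(\Psi A).
\]
Because $\Psi R\ge\zeta I$, the function $G$ is continuous on the compact set
of all density matrices $R$ and all $\|A\|_2\le1$. Since $F\le1$, we get
$G>\beta$, and also $F\to1$ as $\lambda\to0$. Pass to a convergent subsequence.
By Theorem \ref{wy}, the limit of $G$ is either $0$ or
$M_{\Psi R_0}(\Psi A_0)/M_{R_0}(A_0)$. Both are less than $\beta$, a
contradiction. \qed

Two questions remain open. The first is to find the exact constant in Theorem
\ref{main} for a given $g$, as Theorem \ref{thm:bures} does for the Bures
metric. The second is whether ${\cal G}_{\log}\cup{\cal G}_{\rm quad}$ contains
every local function. By Theorem \ref{equal}, any other local function would be
symmetric and have $k(x)=O(\log(1/x))$.

\end{document}
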